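# Strong-nonlinearity limits of quantum transport in Rudner–Levitov models with nonlinear hopping

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study analytically two effects of nonlinear hopping in the Rudner–Levitov model that were previously known only from simulations. We prove that the trivial–nontrivial transition occurs throughout the trivial phase and for every loss rate, with an error of order $1/U$ in the nonlinear coefficient $U$. We then prove that the unidirectional long-range displacement is unbounded, even under strong loss. For a dimerized chain with coupling $\mu$ and loss $\gamma_a\ge2\mu$, the mean displacement is asymptotic to $-\frac9{20}(9\mu U/4\gamma_a^2)^{1/3}$. The joint distribution of the place and time of decay is also obtained in closed form.

## I. Introduction

The Rudner–Levitov (RL) model [1] is a Su–Schrieffer–Heeger chain with loss on one sublattice. A particle launched on a neutral site moves on average by exactly 0 or 1 cell before it decays, depending on which of the two couplings is larger. This quantization has been observed in waveguide arrays [2].

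On-site nonlinearities spoil the quantization [3,4]. Du, Wu, Artoni and La Rocca [5] placed the nonlinearity in the hopping instead, as in Ref. [6], and found two effects numerically. In their models A and B, the mean displacement approaches a single integer on both sides of the linear transition. In their models C and D, it leaves the interval $[0,1]$, an effect that they associated with weak loss. Related work on edge bursts [7] and dissipative soliton pumping [8] addresses other questions. We know of no proof of either effect, and of no result on how far the particle can go.

In this paper we (*i*) prove the first effect and find its rate, and (*ii*) show that the second effect is unbounded. For a dimerized chain with strong loss we determine its exponent, prefactor and limiting distribution.

Result (*ii*) rests on a Burgers-type continuum limit. Such waves are known in other lattices [9], and conservation laws with sublinear damping are studied in Ref. [10]. Our proofs adapt Oleinik's one-sided estimate [11], invariant regions for overdamped chains [12], comparison arguments for monotone schemes [13], and hypocoercivity [14]. All steps are given in the appendices.

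## II. The nonlinear Rudner–Levitov models

On the infinite chain, the lossy amplitudes $a_m$ and neutral amplitudes $b_m$ obey

$$\dot a_m=-\gamma_aa_m+i\mu_mb_m+i\nu_mb_{m-1},\qquad \dot b_m=i\mu_ma_m+i\nu_{m+1}a_{m+1}.\tag1$$

Initially $b_0=1$ and all other amplitudes vanish. We take $\gamma_a,U>0$ and real $\mu,\nu$. The models of Ref. [5] are:

| Model | $\mu_m$ | $\nu_m$ |
|---|---|---|
| A | $\mu$ | $\nu-U(\lvert a_m\rvert^2+\lvert b_{m-1}\rvert^2)$ |
| B | $\mu-U(\lvert a_m\rvert^2+\lvert b_m\rvert^2)$ | $\nu$ |
| C | $\mu$ | $\nu-U\lvert a_m\rvert^2$ |
| D | $\mu-U\lvert a_m\rvert^2$ | $\nu$ |

The norm decreases at the rate $2\gamma_a\sum_m|a_m|^2$. The square-summable solution therefore exists for all times, with $a_m$ imaginary and $b_m$ real. The decay probabilities and the mean displacement are

$$P_m=2\gamma_a\int_0^\infty|a_m|^2dt,\qquad\langle\Delta m\rangle=\sum_m mP_m .\tag2$$

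We write $\Delta m(T)$ when the integral stops at $T$.

The reflection $a_m\to a_{1-m}$, $b_m\to b_{-m}$, $\mu\leftrightarrow\nu$ exchanges A with B and C with D. It suffices to treat A and C. Below, $c$ and $C$ denote positive constants independent of $U$.

## III. Rate of the trivial–nontrivial transition

*Model A.*

**Theorem 1.** Fix $\gamma_a>0$, $\mu\ne0$ and $\nu$. For all large $U$,

$$c/U\le1-P_1\le C/U,$$

and $|\Delta m(T)-1|\le C(1+\sqrt T)/U$ for $T\ge(2/\gamma_a)\ln U$. In the trivial phase $|\nu|<|\mu|$, moreover,

$$\frac cU\le\sum_m|m-1|P_m\le\frac CU,\qquad|\langle\Delta m\rangle-1|\le\frac CU.\tag3$$

The proof is in Appendix B. The pair $(b_0,a_1)$ oscillates at a frequency close to $U$ times its population, which decouples it from its neighbors. The decoupling lasts until only a population of order $1/U$ is left.

*Model B.* By reflection, $|\langle\Delta m\rangle|\le C/U$ throughout the nontrivial phase $|\mu|<|\nu|$.

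## IV. Cube-root law for the unidirectional long-range displacement

*Model C.* We begin with a statement for all loss rates, proved in Appendix A.

**Proposition 2.** If $|\mu|\neq|\nu|$, then $\sum_mP_m=1$, the mean displacement is continuous in $(\mu,\nu,\gamma_a,U)$, and $|\langle\Delta m\rangle|\le C(1+\sqrt U)$.

Our main result concerns $\nu=0$, where the linear chain has no transport at all.

**Theorem 3.** Let $\nu=0$ and $\gamma_a\ge2\mu>0$, and define

$$\ell=\Big(\frac{9\mu U}{4\gamma_a^2}\Big)^{1/3}.$$

Let $m$ and $t$ be the cell and time of the decay. As $U\to\infty$, the pair $(\xi,\tau)=(-m/\ell,\ \mu^2t/\gamma_a\ell^2)$ converges in distribution to the uniform distribution on

$$\mathcal D=\Big\{0<\xi<1,\quad\tfrac12\xi^2<\tau<\tfrac23\sqrt\xi-\tfrac16\xi^2\Big\}.\tag4$$

In particular, $\xi$ has limiting density $3(\sqrt\xi-\xi^2)$ on $[0,1]$. Furthermore,

$$\boxed{\ \langle\Delta m\rangle=-\frac9{20}\Big(\frac{9\mu U}{4\gamma_a^2}\Big)^{1/3}\,[1+o(1)].\ }\tag5$$

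Combining this with the continuity in Proposition 2 gives the following.

**Corollary 4.** Let $\gamma_a\ge2\mu>0$. For any $R$ and each sufficiently large $U$, there is $\nu_0>0$ such that $\langle\Delta m\rangle<-R$ whenever $|\nu|<\nu_0$.

Strong loss therefore does not suppress long-range transport. It only raises the nonlinearity needed to produce a given displacement.

The mechanism can be pictured as follows. Measure time in units of $1/\mu$, and set $\gamma=\gamma_a/\mu$, $x_j=-i\sqrt{U/\mu}\,a_{-j}$ and $y_j=\sqrt{U/\mu}\,b_{-j}$. The cells $m>0$ stay empty, and for $j\ge0$

$$\dot x_j=y_j-\gamma x_j-x_j^2y_{j+1},\qquad\dot y_j=x_{j-1}^3-x_j,\tag6$$

with $x_{-1}=0$ and $y_0(0)=A:=\sqrt{U/\mu}=\frac23\gamma\ell^{3/2}$.

Where $y$ is large and smooth, $x_j^2$ relaxes to about $y_j/y_{j+1}\approx1$. The packet thus tunes the chain to the topological transition $|\nu_m|=\mu$. Each occupied cell carries a current $2y$ and loses norm at the fixed rate $2\gamma$, so that

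$$\partial_t(y^2)+2\partial_jy=-2\gamma\qquad\text{where }y>0.\tag7$$

The point-source solution is a rarefaction fan followed by a shock. The front of the fan and the shock are the two boundaries of $\mathcal D$. Appendices C and D prove Theorem 3 directly from Eq. (6), without assuming this picture.

*Model D.* For $\mu=0$ and $\gamma_a\ge2\nu>0$, reflection gives $\langle\Delta m\rangle=\frac9{20}(9\nu U/4\gamma_a^2)^{1/3}[1+o(1)]$.

## V. Conclusions

Strong nonlinear hopping restores an integer displacement in models A and B, with error $O(1/U)$. In models C and D it can carry the particle arbitrarily far.

The exact law (5) is proved only for $\nu=0$ and $\gamma_a\ge2\mu$. This includes the parameters $\gamma_a=2$, $\delta g=-1/2$ of Ref. [5]. For weaker loss, or for fixed $\nu\ne0$, the positivity used in the proof fails. The large-$U$ growth in those cases remains open, apart from the upper bound in Proposition 2.

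## Appendix A: Norm evolution and lifetime

In Appendices A and B we treat models A and C with $\gamma=\gamma_a$ and

$$x_m=-i\sqrt Ua_m,\qquad y_m=\sqrt Ub_m,\qquad z_m=y_{m-1}+ix_m.$$

The norm $N=\|x\|^2+\|y\|^2$ satisfies $N(0)=U$ and $\dot N=-2\gamma\|x\|^2$. The nonlinear coupling acts within each $z_m$, so for bounded weights $w_m$

$$\frac d{dt}\sum_m w_m|z_m|^2=-2\gamma\sum_m w_mx_m^2+2\mu\sum_m(w_m-w_{m+1})x_my_m.\tag{A1}$$

Weights of linear growth are handled by truncation.

**Lemma A.** In model C with $|\mu|\ne|\nu|$, we have $\int_t^\infty N\le C(1+U)N(t)$. In model A with $|\nu|<|\mu|$ and $N(t)\le N_0$, we have $\int_t^\infty N\le C(N_0)N(t)$.

*Proof.* Write $\dot x_m=-\gamma x_m+F_m(y)-x_m^2y_{m-1}$. In model C, $F_m=\mu y_m+\nu y_{m-1}$, so $\|F\|\ge\big||\mu|-|\nu|\big|\,\|y\|$.

In model A, $F_m=\mu y_m+(\nu-y_{m-1}^2)y_{m-1}$. Choose $\eta>0$ with $q=(|\nu|+\eta^2)/|\mu|<1$. If $\|F\|\le(1-q)|\mu|\eta$, induction from $m=-\infty$ gives $|y_m|\le\eta$ for all $m$, and then $\|F\|\ge(1-q)|\mu|\|y\|$. Otherwise $\|F\|\ge c\|y\|$ because $\|y\|^2\le N_0$.

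In both models $V=\langle x,F(y)\rangle$ satisfies $|V|\le CN$, and $\|\dot y\|\le C(1+N)\|x\|$. Differentiating gives

$$\dot V\ge\tfrac12\|F\|^2-C(1+N)\|x\|^2,$$

where in model A the constants depend on $N_0$. Integrate and use $\int_t^\infty\|x\|^2\le N(t)/2\gamma$. ∎

*Proof of Proposition 2.* By Lemma A, $\int_t^\infty N$ decays exponentially, locally uniformly in the parameters. Hence $N\to0$ and $\sum P_m=1$. Equation (A1) with $w_m=|m|$ shows that $\sum|m|P_m<\infty$. With $w_m=m$ it gives

$$\langle\Delta m\rangle=1-\frac{2\mu}U\int_0^\infty\langle x,y\rangle\,dt.$$

The integral converges locally uniformly, which proves continuity. The bound follows from the Cauchy–Schwarz inequality, since $\int\|x\|^2=U/2\gamma$ and $\int\|y\|^2\le CU(1+U)$. ∎

## Appendix B: Proof of Theorem 1

Model A reads

$$\dot z_m=i(\nu-|z_m|^2)z_m-i\gamma x_m+\mu(iy_m-x_{m-1}).$$

Put $z=z_1$, $n=|z|^2$ and $R^2=\sum_{m\ne1}|z_m|^2$. Fix a large $K$, and let $[0,t_1)$ be the maximal interval on which $n>K$ and $R<1$. The $O(\cdot)$ constants below do not depend on $K$ or $U$.

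On this interval $\dot z=-inz+O(\sqrt n)$ and $\dot n=-\gamma n+\gamma\operatorname{Re}z^2+O(\sqrt n)$. Therefore

$$\frac d{dt}\frac zn=-iz+O(n^{-1/2}),\qquad\frac d{dt}\frac{z^2}n=-2iz^2+O(1).$$

The quantity $\tilde n=n+\frac\gamma2\operatorname{Im}(z^2/n)$ thus satisfies $\dot{\tilde n}=-\gamma n+O(\sqrt n)\le-\gamma\tilde n/2$. It follows that $t_1\le(2/\gamma)\ln U$, and that $\int_0^tn^{-p}\le Cn(t)^{-p}$ for $p=\frac12,1$.

Next define

$$\tilde z_0=z_0+i\mu\operatorname{Im}(z/n),\qquad\tilde z_2=z_2+\mu\operatorname{Re}(z/n),$$

and $\tilde z_m=z_m$ for the other $m\ne1$. These shifts cancel the driving by $z$. Hence $\tilde z$ obeys the equation of the chain with $z_1$ removed, up to an error of norm $O(n^{-1/2})$.

That equation does not increase the norm, so $\|\tilde z\|$ and $R$ are $O(n^{-1/2})$. For large $K$ the interval therefore ends with $n(t_1)=K$, and

$$\int_0^{t_1}R^2dt\le C,\qquad N(t_1)\le K+1.\tag{B1}$$

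This proves $1-P_1\le C/U$.

Now use (A1) with $w_m=(|m-1|-1)_+$. Its last term does not involve $z_1$, so

$$2\gamma\int_0^T\sum_m w_mx_m^2\,dt\le C+2|\mu|\int_{t_1}^T\|x\|\|y\|\,dt.$$

The last integral is at most $C\sqrt T$ by the Cauchy–Schwarz inequality. If $|\nu|<|\mu|$, it is at most $C$ by Lemma A. Since $|m-1|\le w_m+1$, Eq. (B1) gives all the upper bounds.

For the lower bounds, consider the last $4\pi/K$ units of time before $t_1$. There $n=K+O(1)$, and $\arg z$ makes a full turn. Meanwhile $\tilde z_0$ changes by only $O(K^{-3/2})$. Hence $|x_0|\ge|\mu|/(2\sqrt K)$ at some instant. Near that instant $\dot x_0$ is bounded independently of $U$, so $P_0\ge c/U$. ∎

## Appendix C: A priori estimates for the dimerized chain

From here on we use Eq. (6), with $\gamma\ge2$ and $A$ large. The norm beyond $y_j$ is $M_j=\sum_{k\ge j}(x_k^2+y_{k+1}^2)$. It satisfies

$$\dot M_j=2x_jy_j-2\gamma\sum_{k\ge j}x_k^2,\qquad M_j(0)=0.\tag{C1}$$

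Thus $2\int_0^Tx_jy_j\,dt$ is at most $A^2$, and it bounds the loss from all sites $k\ge j$ up to time $T$.

**Lemma C1.** $0\le x_j\le y_j$ for all $j$ and $t$.

*Proof.* With $v_j=y_j-x_j$,

$$\dot x_j=v_j-(\gamma-1+x_jy_{j+1})x_j,$$

$$\dot v_j=x_{j-1}^3+(\gamma-2)x_j-v_j+x_j^2(x_{j+1}+v_{j+1}).\tag{C2}$$

All amplitudes are bounded. Each variable enters the other equations either with a nonnegative coefficient or multiplied by the variable being differentiated. The sum $S$ of the squared negative parts of all $x_j,v_j$ therefore obeys $\dot S\le C(A)S$. Since $S(0)=0$, we get $S\equiv0$. ∎

The next lemma is the key estimate.

**Lemma C2.** For every $\theta>1$ there is $K$ such that, for $j\ge K\ln A$ and all $t$,

$$x_j^2\le1+\theta/j,\tag{C3}$$

$$y_j\le C+x_j^2y_{j+1},\tag{C4}$$

$$y_j\le\max\{C,\ (1+\theta/j)(y_{j+1}+\gamma)\}.\tag{C5}$$

*Proof.* **The barrier.** Fix $\kappa$ slightly above $\frac12$, a number $\theta'\in(1,\theta)$, and then a large integer $n$. Set $X_j^2=1+\theta'/(j-j_0)$ for $j\ge j_0+n$. Continue $X_j$ geometrically to smaller $j$, with ratio $X_{j_0+n}/X_{j_0+n+1}$. Choose $j_0=O(\ln A)$ so that $X_0\ge A$.

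For $j\ge1$ write

$$X=X_j,\quad s=X^2,\quad r=(X_{j-1}/X)^3,\quad\bar\zeta=X_{j+1}/X,\quad w=1+\theta'/k\le s,$$

where $k=\max(n,j-j_0)$. For large $n$, the numbers $r,\bar\zeta,w$ are as close to 1 as we wish. Also, with $\omega(w)=w+1/w$,

$$r+\bar\zeta=2+\theta'k^{-2}+O(k^{-3})<2+\theta'^2k^{-2}+O(k^{-3})=\omega(w).\tag{C6}$$

We claim that, for all $j\ge1$ and all times,

$$\dot x_j<p_j(x_j):=\kappa X^3(1-u^7),\qquad u=x_j/X.\tag{C7}$$

This holds initially. On bounded time intervals $x_j$ and $\dot x_j$ tend to zero uniformly as $j\to\infty$, so any violation has a first time. Up to that time every $x_j\le X_j$, because $p_j(X_j)=0$.

**A lower bound on $y_{j+1}$.** Let $\varphi(x)=x^4/3X^3$. For $\kappa$ near $\frac12$,

$$\varphi+\varphi'p_j=x_j^3\Big[\frac u{3s}+\frac{4\kappa}3(1-u^7)\Big]\le x_j^3.$$

By (C2), $\dot v_{j+1}\ge x_j^3-v_{j+1}$. Hence $d=v_{j+1}-\varphi(x_j)$ obeys $\dot d\ge-d$ and stays nonnegative. In other words,

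$$y_{j+1}\ge X(\zeta+u^4/3),\qquad\zeta:=x_{j+1}/X\in[0,\bar\zeta].$$

**The first contact.** Differentiating Eq. (6) gives

$$\ddot x_j+(\gamma+2x_jy_{j+1})\dot x_j=x_{j-1}^3-x_j-x_j^5+x_j^2x_{j+1}.$$

At the first contact $\dot x_j=p_j\ge0$, and so

$$X^{-3}\frac d{dt}\big[\dot x_j-p_j(x_j)\big]\le(r-\kappa\gamma)(1-u^7)+u\Big[ru^6+\zeta u-\frac1s-s\alpha\Big],\tag{C8}$$

where

$$\alpha=u^4+(1-u^7)\big(2\kappa\zeta+\tfrac23\kappa u^4-7\kappa^2u^5\big).$$

We have $r<\kappa\gamma$. To reach a contradiction, it suffices to show that the last bracket in (C8) is negative for $0<u\le1$. It is affine in $\zeta$, so we check the two endpoints.

*Case $\zeta=0$.* At $\kappa=\frac12$,

$$\frac{4\alpha}{u^4}-u^8=\tfrac{16}3-7u-\tfrac43u^7+6u^8\ge\tfrac{31}6-7u+\tfrac{29}6u^8>0.$$

Here we used $8u^7\le7u^8+1$ and the arithmetic–geometric mean bound $\frac{31}6+\frac{29}6u^8\ge7.4u$. By continuity on $[0,1]$, we have $4\alpha>r^2u^{12}$ for $\kappa$ near $\frac12$ and $r$ near 1. Thus $1/s+s\alpha\ge2\sqrt\alpha>ru^6$.

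*Case $\zeta=\bar\zeta$.* Put $g=(u+u^6)/2$. At $\kappa=\frac12$ and $\zeta=1$,

$$\frac{4(\alpha-g^2)}{1-u}=4+4u+3u^2+3u^3+\tfrac{25}3u^4+\tfrac43(u^5+u^6)-\tfrac{14}3(u^7+u^8+u^9+u^{10})-6u^{11}.$$

This is at least $4+21u^7-\frac{74}3u^7\ge\frac13$. Small changes of $\kappa$ and $\zeta$ alter $\alpha$ by a small multiple of $1-u$. Hence $\alpha\ge g^2+(1-u)/24$.

Convexity of $\omega$ and $s\ge w\ge1$ give $\omega(sg)\ge\omega(w)-(w-1/w)(1-g)$. Also $1-g\le\frac72(1-u)$. For $w$ near 1 it follows that

$$\frac1s+s\alpha\ge g\,\omega(sg)+\frac{1-u}{24}\ge g\,\omega(w)>g(r+\bar\zeta)\ge ru^6+\bar\zeta u.$$

The last two steps use (C6) and $r\ge\bar\zeta$. This proves (C7).

**Consequences.** For $j\ge K\ln A$ we have $X_j^2\le1+\theta/j$, which gives (C3). Equation (C4) follows from $y_j=\dot x_j+\gamma x_j+x_j^2y_{j+1}$.

In this range $p_j\le5(X-x_j)$. If $y_{j+1}\ge5$, then $p_j\le(X^2-x_j^2)y_{j+1}$, so $y_j\le\gamma X+X^2y_{j+1}$. If $y_{j+1}<5$, then $y_j\le C$. This gives (C5). ∎

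**Lemma C3.** For $j\ge K\ln A$, we have $y_j\le CA/\sqrt{\min(j,\ell)}$ at all times. For $j\ge\ell$, we have $\sum_{k\ge j}P_{-k}\le Ce^{-cj/\ell}$.

*Proof.* Let $J=\lceil\min(j,\ell)\rceil$. Some $k\in[j,j+J]$ has $y_k^2\le A^2/J$. Iterating (C5) with $\theta=2$ gives $y_j\le C(y_k+J)\le CA/\sqrt J$.

In particular $y_j\le C\ell$ for $j\ge\ell$. Integrate

$$\frac d{dt}x_j^2=2x_jy_j-2\gamma x_j^2-2x_j^3y_{j+1}\tag{C9}$$

up to a sequence of times at which $x_j\to0$. With (C1) this yields

$$\sum_{k\ge j}P_{-k}\le\frac2{A^2}\int_0^\infty x_jy_j\,dt\le C\ell P_{-j}.$$

The tail sum therefore shrinks by a factor $1-1/(C\ell)$ at each step. ∎

**Lemma C4.** For each small $\epsilon>0$ and all large $\ell$, we have $M_j(\epsilon\gamma\ell^2)\ge(1-C\epsilon)A^2$ for $j\le\epsilon^4\ell$. The constant does not depend on $\epsilon$.

*Proof.* Let $T=\epsilon\gamma\ell^2$, so that $A\le T\le A^2$. All integrals are over $[0,T]$.

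Put $I_j=T^{-1}\int x_j^3$. The equation for $y_{j+1}$ and Hölder's inequality give $I_j\le1+I_{j+1}^{1/3}$. Since $\sup_jI_j$ is finite, it is below 3. Hence $\int x_j\le2T$ and $\int x_j^2\le3T$ for every $j$.

By (C9), $\int x_j^3y_{j+1}\le\int x_jy_j\le A^2$. The equation for $x_j$ and Hölder's inequality then give

$$\int y_j\le A+2\gamma T+A^{4/3}\Big(\int y_{j+1}\Big)^{1/3}.$$

Taking the supremum over $j$ shows that $\int y_j\le CA^2$.

Let $n=\lfloor\epsilon^4\ell\rfloor$. The norm $\sum_{j\le n}y_j^2+\sum_{j<n}x_j^2$ left behind is nonincreasing, because $x_ny_n\ge0$. At time $T$ it is therefore at most its time average, which is bounded by

$$3n+\frac{CA^2}T\sum_{j\le n}\sup_ty_j\le3n+\frac{CA^3\sqrt n}T\le C\epsilon A^2.$$

Here we used Lemma C3, together with $y_j\le A$ for $j<K\ln A$.

The loss up to time $T$ is at most $C\ell T$ on the sites $j<\ell$. On the remaining sites it is at most $2\int x_{\lceil\ell\rceil}y_{\lceil\ell\rceil}\le C\ell T$. Since $\ell T\le C\epsilon A^2$, the lemma follows. ∎

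## Appendix D: Proof of Theorem 3

Set

$$h=\frac1\ell,\quad\xi_j=jh,\quad\tau=\frac t{\gamma\ell^2},\quad Y_j=\frac{y_j}{\gamma\ell},\quad W_j=\frac{M_j}{\gamma^2\ell^3}.$$

The initial norm becomes $4/9$, and the probability of decay at $j$ during $d\tau$ is $\frac92hx_j^2d\tau$. Below, $o(1)$ refers to $\ell\to\infty$. It is uniform in time and for $\xi_j$ bounded away from zero. In that range $Y_j$ is bounded, $x_j^2\le1+o(1)$, and

$$\frac{dW_j}{d\tau}=2x_jY_j-2h\sum_{k\ge j}x_k^2,\qquad\frac{W_{j-1}-W_j}h=Y_j^2+o(1).\tag{D1}$$

Define the fan, its front and its cumulative norm by

$$\bar Y=\Big(\frac\tau\xi-\frac\xi2\Big)_+,\qquad f=\sqrt{2\tau},\qquad\bar W(\xi,\tau)=\int_\xi^\infty\bar Y^2d\xi'.$$

Differentiation gives

$$\partial_\tau\bar W=2\bar Y-2(f-\xi)_+.\tag{D2}$$

For $0<\tau\le\frac12$, define the shock position $\sigma\in(0,1]$ by $\tau=\frac23\sqrt\sigma-\frac16\sigma^2$, and let $\Lambda(\tau)=\bar W(\sigma,\tau)$. Then $d\sigma/d\tau=2/\bar Y(\sigma,\tau)$, so

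$$\frac{d\Lambda}{d\tau}=-2(f-\sigma),\qquad\Lambda(0^+)=\frac49.\tag{D3}$$

The region $\mathcal D=\{\sigma<\xi<f\}$ has area $2/9$.

**Step 1. Loss ahead of an occupied site.** Let $\Phi_j=\xi_jY_j+\xi_j^2/2$. Suppose that $\Phi_j\ge\vartheta-o(1)$ at some instant, with $\vartheta$ bounded. We claim that every interval $I\subset[\xi_j,\sqrt{2\vartheta}]$ then satisfies

$$h\sum_{\xi_k\in I}x_k^2=|I|+o(1).\tag{D4}$$

The upper bound is (C3). For the lower bound, fix $\eta>0$. As long as $Y_k>Ch$, Eq. (C5) gives

$$\Phi_{k+1}-\Phi_k\ge-(\theta-1)hY_{k+1}-\theta h^2.$$

Take $\theta$ close to 1. By induction, $\Phi_k$ stays above $\vartheta-\eta^2/16$ for $\xi_k\le\sqrt{2\vartheta}-\eta/2$, and hence $Y_k\ge c(\eta)>0$ there.

Equation (C4) now gives

$$x_k^2-1\ge\ln x_k^2\ge\ln Y_k-\ln Y_{k+1}-O(h).$$

Summing over $\xi_k\le\sqrt{2\vartheta}-\eta$ in $I$, and then letting $\eta\to0$, proves (D4).

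**Step 2. Upper bound.** Fix $\epsilon>0$, and choose any $\delta>0$ so small that $\bar W(2\delta,\epsilon)>4/9$. We claim that for large $\ell$

$$W_j(\tau)<\bar W(\xi_j,\tau+\epsilon)+\epsilon(1+\tau)\qquad(\xi_j\ge\delta,\ \tau\le1).$$

Otherwise there is a first contact, necessarily with $\tau>0$ and $\xi_j>2\delta$. The index $j$ maximizes $W-\bar W$. Comparing with its two neighbors gives $Y_j\le\bar Y+o(1)$ and $Y_{j+1}\ge\bar Y-o(1)$, where barred quantities and $f$ are evaluated at $\tau+\epsilon$.

If $\xi_j<f$, then $\Phi_{j+1}\ge\tau+\epsilon-o(1)$ and Step 1 applies. In either case, (D1) and (D2) give

$$dW_j/d\tau\le\partial_\tau\bar W+o(1).$$

This contradicts first contact. Since $\epsilon$ is arbitrary, $W_j\le\bar W+o(1)$ for $\tau\le1$.

**Step 3. No loss ahead of the front.** For fixed $\epsilon>0$ let

$$E(\tau)=2h\int_\epsilon^\tau\sum_{\xi_k\ge f(\tau')}x_k^2\,d\tau'.$$

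We show that $E(1)=o(1)$. Fix $a,\eta>0$ and put $\tau_a=\min(1,a^2/2)$. For $\tau\le\tau_a$, Step 2 gives $h\sum_{a<\xi_k\le a+\eta}Y_k^2=o(1)$. Some index $k$ in this window therefore has $\int_0^{\tau_a}x_kY_k\,d\tau=o(1)$.

By (C1), the loss in $\{\xi\ge a+\eta,\ \tau\le\tau_a\}$ is then $o(1)$. Finitely many such sets cover the domain of $E(1)$, apart from a set of arbitrarily small area on which $x_k$ is bounded.

**Step 4. Lower bound.** Fix a small $\epsilon$. Define $H$ by $H(0)=0$ and $H'(v)=\min(v_+/\epsilon,1)$, and put

$$B=\Lambda-H(\Lambda-\bar W),\qquad\beta=\sqrt{-\partial_\xi B}=\sqrt{H'}\,\bar Y.$$

Then $0\le B-\min(\bar W,\Lambda)\le\epsilon$, and $B=\Lambda$ for $\xi\le\sigma$. Using (D2), (D3) and $H'\le\sqrt{H'}$, we find

$$\partial_\tau B\le2\beta-2(f-\xi)_+\qquad(\xi\ge\sigma).\tag{D5}$$

Choose $\tau_1\in(0,\epsilon)$ with $\bar W(\epsilon^4,\tau_1)\le\epsilon$, and let $d=\epsilon-\tau_1$. For $j\ge1$ and $\tau_1\le\tau\le\frac12$, define

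$$\Psi_j(\tau)=W_j(\tau+d)+E(\tau+d)-B(\xi_j,\tau)+3\sqrt\epsilon\,(1+\tau).$$

At $\tau_1$ all $\Psi_j$ are positive. For $\xi_j\le\epsilon^4$ this follows from Lemma C4, and for larger $\xi_j$ from $B\le2\epsilon$. Also $\Psi_j>0$ whenever $\xi_j\ge f(\tau)$.

Suppose that some $\Psi_j$ reaches zero. Take the first such time and the largest such $j$. Since $W_j$ is nonincreasing in $j$ and $B$ is constant for $\xi\le\sigma$, we have $\xi_{j+1}>\sigma(\tau)\ge\sigma(\tau_1)>0$.

Comparison with the two neighbors gives $Y_j\ge\beta-o(1)$ and $Y_{j+1}\le\beta+o(1)$. By (C4), $x_j^2Y_{j+1}\ge Y_j-Ch$, and therefore $x_jY_j\ge\beta-o(1)$.

By (C3), the loss term in (D1) is at most

$$2[f(\tau+d)-\xi_j]_++dE/d\tau+o(1).$$

Moreover $f(\tau+d)-f(\tau)\le\sqrt{2\epsilon}$, and (D5) holds at $\xi_j$ up to $O(h)$. The left derivative of $\Psi_j$ is thus at least

$$(3-2\sqrt2)\sqrt\epsilon-o(1)>0,$$

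which is impossible at a first zero. So $\Psi_j>0$ throughout.

Now let $\ell\to\infty$, using Step 3, and then $\epsilon\to0$. Together with Step 2, this gives $W_j=\bar W+o(1)$ on compact subsets of $\mathcal D$.

**Step 5. The decay distribution.** Take a closed rectangle in $\mathcal D$, and a fixed spatial window immediately to its left that also lies in $\mathcal D$. By Step 4 and (D1), the sum of $hY_k^2$ over the window equals $\int\bar Y^2d\xi+o(1)$.

At each instant, some site in the window therefore has $Y_k\ge\bar Y-o(1)$, that is, $\Phi_k\ge\tau-o(1)$. By Step 1, the probability of decay in the rectangle tends to $\frac92$ times its area.

Since $\frac92|\mathcal D|=1$, such rectangles exhaust all the probability. The limit is therefore uniform on $\mathcal D$. Integrating over $\tau$ gives the density $3(\sqrt\xi-\xi^2)$.

Finally, the exponential tail in Lemma C3 gives convergence of the first moment:

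$$-\frac{\langle\Delta m\rangle}\ell\longrightarrow\int_0^13\xi(\sqrt\xi-\xi^2)\,d\xi=\frac9{20}.\qquad∎$$
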